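\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\cT{\mathcal{T}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}

\begin{document}
\title{A Chv\'atal-type condition for perfect clique packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a degree sequence condition suggested by Balogh, Kostochka and Treglown forces a perfect $K_r$-packing once it is strengthened by an additive constant. More precisely, for each $r\ge 3$ there is a constant $c$ with the following property. Let $G$ be a graph with degree sequence $d_1\le\dots\le d_n$, where $r$ divides $n$. If for every $i\le n/r$ either $d_i\ge (r-2)n/r+i+c$ or at least $(r-1)i+c$ vertices have degree at least $n-i$, then $G$ has a perfect $K_r$-packing. Apart from the constant, both bounds are best possible. In particular, the linear error term in Treglown's degree sequence version of the Hajnal--Szemer\'edi theorem can be replaced by a constant.
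\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{$K_r$-packing} in a graph $G$ is a set of vertex-disjoint copies of $K_r$. It is \emph{perfect} if it uses every vertex of $G$. For $r=2$ this is just a perfect matching. For each $r\ge3$ it is NP-complete to decide whether a graph has a perfect $K_r$-packing~\cite{kh}, and so most work in the area concerns sufficient conditions. The central result is the theorem of Hajnal and Szemer\'edi~\cite{hs}: if $r$ divides $n$, then every $n$-vertex graph of minimum degree at least $(r-1)n/r$ has a perfect $K_r$-packing. (The case $r=3$ is due to Corr\'adi and Hajnal~\cite{ch}.)

This bound cannot be lowered, but one may hope to allow many vertices of smaller degree if other vertices make up for them. For $r=2$ this is achieved by a classical theorem of Chv\'atal~\cite{chv}. It implies that a graph of even order $n$ with degree sequence $d_1\le\dots\le d_n$ has a perfect matching if $d_i\ge i$ or $d_{n-i+1}\ge n-i$ for all $i\le n/2$. Balogh, Kostochka and Treglown proposed the following common generalisation of the two results.

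\begin{question}[Balogh, Kostochka and Treglown~\cite{bkt}]\label{question}
Let $G$ be a graph with degree sequence $d_1\le\dots\le d_n$, where $r$ divides $n$. Suppose that for every $1\le i\le n/r$ we have
$$d_i\ge (r-2)n/r+i\qquad\text{or}\qquad d_{n-(r-1)i+1}\ge n-i.$$
Must $G$ have a perfect $K_r$-packing?
\end{question}

The second inequality says that at least $(r-1)i$ vertices have degree at least $n-i$. We are not aware of any earlier answer for $r\ge3$, even with error terms linear in $n$. In this paper we show that the answer is positive up to an additive constant.

\begin{thm}\label{mainthm}
For every $r\ge3$ there is a $c\in\mathbb N$ with the following property. Let $G$ be a graph with degree sequence $d_1\le\dots\le d_n$, where $r$ divides $n$. Suppose that for every $1\le i\le n/r$ at least one of the following holds:
\begin{itemize}
\item[(a)] $d_i\ge (r-2)n/r+i+c$;
\item[(b)] at least $(r-1)i+c$ vertices have degree at least $n-i$.
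\end{itemize}
Then $G$ has a perfect $K_r$-packing.
\end{thm}

The following examples (compare~\cite{bkt}) show that neither bound in Question~\ref{question} can be lowered, even for a single index. Let $n=rk$ and fix $1\le i\le k$. Let $G_1$ have vertex classes $Z$, $W$, $X$ of sizes $i$, $i-1$, $2k-2i+1$, together with $r-2$ classes $Y_j$ of size $k$. Its non-edges are the pairs inside $Z$, those inside each $Y_j$ and those between $Z$ and $X$. Let $G_2$ have vertex classes $Z$, $W$, $X$ of sizes $i$, $(r-1)i-1$, $n-ri+1$. Its non-edges are the pairs inside $Z$ and those between $Z$ and $X$. In both graphs $W$ is too small for $Z$ to be covered by a $K_r$-packing. Yet $G_1$ satisfies the first condition in Question~\ref{question} at every index other than $i$, and misses it by one at $i$. The same is true of $G_2$ and the second condition.

Balogh, Kostochka and Treglown also singled out the following special case of their question, which is an analogue of P\'osa's theorem on Hamilton cycles.

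\begin{conj}[Balogh, Kostochka and Treglown~\cite{bkt}]\label{conj}
Let $G$ be a graph with degree sequence $d_1\le\dots\le d_n$, where $r$ divides $n$. If $d_i\ge(r-2)n/r+i$ for all $i<n/r$ and $d_{n/r+1}\ge(r-1)n/r$, then $G$ has a perfect $K_r$-packing.
\end{conj}

They confirmed it when the vertices of degree less than $(r-1)n/r$ form an independent set. The closest earlier result to ours is the following asymptotic version of the conjecture.

\begin{thm}[Treglown~\cite{treg}]\label{treg}
Let $r\ge3$ and $\eta>0$, and let $n$ be a sufficiently large multiple of $r$. Then every graph whose degree sequence $d_1\le\dots\le d_n$ satisfies $d_i\ge(r-2)n/r+i+\eta n$ for all $i<n/r$ has a perfect $K_r$-packing.
\end{thm}

Even without alternative~(b), Theorem~\ref{mainthm} improves on this by replacing $\eta n$ with a constant. With~(b) it also applies to graphs in which some vertices have bounded degree. We have not been able to remove the constant, so we do not obtain the exact forms of Question~\ref{question} and Conjecture~\ref{conj}. Under their exact hypotheses we can cover all but a bounded number of vertices.

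\begin{cor}\label{cor}
For every $r\ge3$ there is a $C\in\mathbb N$ such that every graph as in Question~\ref{question} has a $K_r$-packing which leaves at most $C$ vertices uncovered.
\end{cor}

Kierstead and Kostochka~\cite{kkore} proved an Ore-type strengthening of the Hajnal--Szemer\'edi theorem. K\"uhn and Osthus~\cite{ko} determined, up to an additive constant, the minimum degree which forces a perfect packing with copies of any fixed graph. P\'osa-type conditions for such packings were obtained in~\cite{treg,hlt,ht}, and for powers of Hamilton cycles in~\cite{st,lsm}. For an asymptotic Chv\'atal-type condition for Hamilton cycles in hypergraphs, see~\cite{zhang}. Our proof does not rely on any of the results mentioned in this section.

\section{Notation}\label{sec:notation}

Throughout, $r\ge3$ is fixed and $n=rk$. We work with the complement $F$ of $G$. From now on, degrees, neighbours and independent sets refer to $F$ unless stated otherwise. We order the vertices as $v_1,\dots,v_n$ so that their degrees satisfy $f_1\ge\dots\ge f_n$. Thus $f_i=n-1-d_i$.

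We write $N[v]$ for the set consisting of $v$ and its neighbours. For disjoint sets $A$ and $B$, the number of edges between them is $e(A,B)$, and $e(v,B):=e(\{v\},B)$. We abbreviate $A\cup\{v\}$ to $A+v$ and $A\setminus\{v\}$ to $A-v$.

A \emph{tile} is an independent set of size $r$, and a \emph{tiling} is a set $\cT$ of disjoint tiles. We write $V(\cT)$ for the set of vertices covered by $\cT$. A \emph{perfect tiling} of a set is a partition of it into tiles, so our task is to find a perfect tiling of $V(F)$. Given $A\subseteq V(F)$, let $P(A)$ be the set of all vertices $v\notin A$ for which $A+v$ has a perfect tiling. If $S$ is an independent set of size $r-1$, then $P(S)$ consists of the vertices outside $S$ which have no neighbour in $S$.

We will use the constants
$$\delta:=(10r^2)^{-r},\qquad b:=7r^2/\delta,\qquad s:=10r^3b,\qquad c:=rs.$$
A vertex is \emph{low} if its degree is less than $k-s$, and \emph{high} otherwise. The set of high vertices is denoted by $H$.

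\section{Preliminaries and outline of proof}\label{sec:outline}

From now until the end of the proof of Theorem~\ref{mainthm}, $G$ is a graph which satisfies its hypothesis with $c$ as above. We will only use the following consequences of this.

\begin{fact}\label{basic}
We have $k>s$. Moreover,
\begin{itemize}
\item[(F1)] for every $1\le i\le k$, either $f_i\le 2k-i-s$ or at least $(r-1)i+s$ vertices have degree less than $i$;
\item[(F2)] $|H|\le k-s$.
\end{itemize}
\end{fact}

\begin{proof}
The hypothesis says that for each $i\le k$, either $f_i<2k-i-rs$ or at least $(r-1)i+rs$ vertices have degree less than $i$. This implies (F1). For $i=1$ either alternative gives $k>s$. For $i=k-s$ we find that $f_{k-s}<k-s$ or that at least $(r-1)k+s$ vertices are low. In both cases (F2) follows.
\end{proof}

Low vertices can be put into tiles greedily.

\begin{fact}\label{greedy}
Let $W\subseteq V(F)$ with $|W|<s$.
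\begin{itemize}
\item[(i)] Every independent set of fewer than $r$ low vertices can be extended to a tile by adding low vertices outside $W$.
\item[(ii)] If $S$ is an independent set of $r-1$ low vertices, then $P(S)$ contains at least $s$ low vertices.
\item[(iii)] For any two low vertices $u$ and $x$ there is an independent set $S$ of size $r-1$ such that $S\cap W=\emptyset$ and $u,x\in P(S)$.
\end{itemize}
\end{fact}

\begin{proof}
The set $H$ and the sets $N[v]$ with $v$ low all have size at most $k-s$. So the union of any $r$ of them misses at least $rs$ vertices. This gives (i) and (ii). For (iii), pick the vertices of $S$ one by one, each time avoiding $W$, $N[u]$, $N[x]$ and the sets $N[v]$ of all vertices $v$ picked earlier. For the first $r-2$ vertices we avoid $H$ as well.
\end{proof}

Our approach is modelled on that of K\"uhn, Osthus and Treglown~\cite{kot} to perfect matchings in $3$-uniform hypergraphs, which in turn builds on~\cite{hps}. They take a largest matching and compare the ways in which several uncovered vertices are joined to the same matching edges. If these edges are useful to too many of the uncovered vertices, then an exchange enlarges the matching. Summing the resulting restrictions over the matching gives a bound which can be played off against the degree condition. The comparison needs a supply of uncovered vertices, and the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs} is used to finish off once this supply runs out.

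We make the same comparison with uncovered independent sets in place of uncovered vertices. The next lemma shows that $r+1$ such sets are enough. Informally, a switch enlarges one of the sets by a vertex of a tile, and repairs the tile at the expense of another set.

\begin{lemma}\label{switch}
Let $T$ be a tile and $X\subseteq T$. Let $Q_1,\dots,Q_{r+1}$ be disjoint sets of size $p\le r$ which avoid $T$, and let $Q'_\ell\subseteq Q_\ell$ for each $\ell$. Call a pair of vertices $u\in X$ and $y\in Q_m$ a \emph{switch} if $y$ has no neighbour in $T-u$ and, for some $\ell\ne m$, the vertex $u$ has no neighbour in $Q'_\ell$. If there is no switch, then one of the following holds:
\begin{itemize}
\item every vertex of $X$ has a neighbour in each $Q'_\ell$;
\item $\sum_{\ell=1}^{r+1}e(Q_\ell,T)\ge(r+1)p$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $u\in X$ has no neighbour in $Q'_1$, say. Then for all $m\ne1$, every vertex of $Q_m$ has a neighbour in $T-u$. So $e(Q_m,T-u)\ge p$, and we are done if $e(Q_1,T)\ge p$. Otherwise some $y\in Q_1$ has no neighbour in $T$. Since $u$ and $y$ do not form a switch, $u$ has a neighbour in $Q'_m$ for every $m\ne1$. Hence the sum is at least $r(p+1)\ge(r+1)p$.
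\end{proof}

The proof of Theorem~\ref{mainthm} has four steps.

\medskip\noindent
{\bf Step 1:} We set aside a set $W$ of bounded size which can absorb a few low vertices (Sections~\ref{sec:absorb} and~\ref{sec:prelim}).

\noindent
{\bf Step 2:} We cover the high vertices outside $W$ in order of decreasing degree, with at most two high vertices in each tile (Lemma~\ref{high}).

\noindent
{\bf Step 3:} We enlarge this tiling until it misses at most $r^3$ vertices outside $W$, all of them low (Lemma~\ref{low}).

\noindent
{\bf Step 4:} We absorb these vertices (Section~\ref{sec:finish}).

\medskip

Steps 2 and 3 both rest on Lemma~\ref{switch}. The restriction to two high vertices per tile is what allows us to carry out Step~3 without ever uncovering a high vertex. In Step~2, if a vertex of degree about $2k-\tau$ violates the first alternative of (F1), then we use the second one to free vertices of degree at most $\tau$. These make up for it in the degree count, as in Chv\'atal's argument~\cite{chv}.

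Several other ideas come from earlier work. Exchanging vertices according to their position in the degree sequence is central to~\cite{treg}. Moving single vertices between colour classes is the basis of the proof of the Hajnal--Szemer\'edi theorem in~\cite{kkshort}. Lexicographically maximal packings with cliques of different sizes are used for example in~\cite{abhp}. The sets $P(A)$ are a variant of the notion of reachability in~\cite{lm}. Absorbing sets usually grow with $n$, but ours must have bounded size, since we have only a constant to spare in the degree condition.

\section{The absorbing lemma}\label{sec:absorb}

In this section we construct a set $A$ of bounded size which can take in any low vertex, after that vertex has been exchanged for a vertex of a tile.

\begin{lemma}\label{absorb}
Let $W\subseteq V(F)$ with $|W|\le s/2$, and let $u\in W$ be low. Then there is a set $A\subseteq V(F)\setminus W$ with $|A|\le b$ and $u\in P(A)$ which has the following property.
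\begin{itemize}
\item[($*$)] Let $x\notin W\cup A$ be low, and let $\cT$ be a tiling with at least $5k/6$ tiles which avoids $W\cup A\cup\{x\}$. Then there are $T\in\cT$ and $v\in T\cap P(A)$ such that $T-v+x$ is a tile.
\end{itemize}
\end{lemma}

We will show that as long as ($*$) fails, adding $3r$ vertices to $A$ increases $|P(A)|$ by a linear amount. The increase is provided by the next lemma.

\begin{lemma}\label{popular}
Let $W,\Pi\subseteq V(F)$ with $|W|<s$ and $|\Pi|\ge k/3$. Then there is an independent set $S$ of size $r-1$ such that $S\cap W=\emptyset$ and $|P(S)\cap\Pi|\ge\delta k$.
\end{lemma}

\begin{proof}
Let $t:=\lceil k/(10r)\rceil$, so $t\le k/(5r)$. We apply (F1) with $i=t$. Suppose first that at least $(r-1)t+s$ vertices have degree less than $t$. Then we can greedily choose an independent set $S$ of $r-1$ such vertices outside $W$. The set $P(S)$ misses at most $(r-1)t\le k/5$ vertices, so $S$ is as required.

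Otherwise $f_t\le2k-t-s$. So at least $|\Pi|-t\ge k/5$ vertices $v\in\Pi$ satisfy $|N[v]\cup W|\le2k-t$. Given such a vertex $v$, choose $x_1,\dots,x_{r-1}$ in turn so that $x_j$ lies outside $N[v]\cup W\cup N[x_1]\cup\dots\cup N[x_{j-1}]$ and so that $x_1,\dots,x_{r-2}$ are low. Each time we have to avoid $N[v]\cup W$ and at most $r-2$ further sets of size at most $k-s$. So each time there are at least $t$ choices. By averaging over all $n^{r-1}$ sequences, one of them arises for at least $(k/5)(t/n)^{r-1}\ge\delta k$ vertices $v\in\Pi$. Let $S$ be its vertex set.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{absorb}]
We first observe that if $A$ and $S$ are disjoint and $y\in P(A)\cap P(S)$, then $A':=A\cup S\cup\{y\}$ satisfies
\begin{equation}\label{chain}
P(A')\supseteq\big(P(A)\cup P(S)\big)\setminus A'.
\end{equation}
Indeed, we can tile one of $A$ and $S$ together with the new vertex, and the other together with $y$.

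By Fact~\ref{greedy}(i) there is a set $A_0$ of $r-1$ low vertices outside $W$ such that $A_0+u$ is a tile. We construct sets $A_0\subseteq A_1\subseteq\dots$ which avoid $W$ and satisfy
$$|A_m|=r-1+3rm,\qquad P(A_0)\setminus A_m\subseteq P(A_m),\qquad |P(A_m)|\ge m\delta k/2.$$
These conditions imply that $u\in P(A_m)$ and that $m\le2r/\delta$, whence $|A_m|\le b$. So it suffices to construct $A_{m+1}$ under the assumption that $A:=A_m$ violates ($*$). All the sets which we need to avoid below have size at most $|W|+b+3r<s$.

Let $x$ and $\cT$ witness the failure of ($*$). Since $x$ is low, it has two or more neighbours in fewer than $k/2$ tiles of $\cT$. So at least $k/3$ tiles $T\in\cT$ contain a vertex $v_T$ such that $T-v_T+x$ is a tile. Let $\Pi$ be the set of these vertices $v_T$. By assumption $\Pi\cap P(A)=\emptyset$.

Apply Lemma~\ref{popular} to obtain an independent set $S$ of size $r-1$ which avoids $W\cup A\cup\{x\}$ and satisfies $|P(S)\cap\Pi|\ge\delta k$. Since $\delta k\ge6r$, we can choose $T$ so that $v:=v_T\in P(S)$ and $T\cap S=\emptyset$. Let $W':=W\cup A\cup S\cup T\cup\{x\}$. By Fact~\ref{greedy}(ii) there is a low vertex $y\in P(A_0)\setminus W'$. Note that $y\in P(A)$. By Fact~\ref{greedy}(iii) there is an independent set $S'$ of size $r-1$ which avoids $W'$ and satisfies $x,y\in P(S')$.

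We obtain $A_{m+1}$ from $A$ in three stages, applying~(\ref{chain}) in each. First we add $S'+y$, which brings $x$ into $P(\cdot)$. Next we add $T-v+x$, which brings $v$ into $P(\cdot)$. Finally we add $S+v$. Altogether we have added $3r$ vertices, and
$$P(A_{m+1})\supseteq\big(P(A)\cup P(S)\big)\setminus A_{m+1}.$$
Hence $|P(A_{m+1})|\ge|P(A)|+\delta k-3r\ge|P(A)|+\delta k/2$, as required.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{sec:main}

\subsection{Preliminaries}\label{sec:prelim}

Using Fact~\ref{greedy}(i), choose disjoint tiles $R_1,\dots,R_{r^2}$ consisting of low vertices, and let $R$ be their union. For each $u\in R$ in turn, apply Lemma~\ref{absorb} to obtain a set $A_u$. Here the union of $R$ and the sets obtained so far plays the role of $W$. This is possible since $r^3(b+1)\le s/5$. From now on let
$$W:=R\cup\bigcup_{u\in R}A_u.$$
Then $|W|\le s/5$. Moreover, $r$ divides $|W|$, since each set $A_u+u$ has a perfect tiling. In the next two subsections, the only property of $W$ that we need is
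\begin{equation}\label{Wsize}
|W|+r^3<s.
\end{equation}
We call a tiling \emph{admissible} if it avoids $W$ and each of its tiles contains at most two high vertices.

\subsection{Covering the high vertices}\label{sec:high}

This subsection is devoted to the proof of the following lemma.

\begin{lemma}\label{high}
Some admissible tiling covers $H\setminus W$.
\end{lemma}

Suppose not, and let $i$ be maximal such that some admissible tiling covers $\{v_1,\dots,v_{i-1}\}\setminus W$. Then $z:=v_i$ is high and $z\notin W$. In particular $i\le k-s$ by (F2). We call $v_1,\dots,v_{i-1}$ the \emph{senior} vertices. They are all high. By the choice of $i$,
\begin{itemize}
\item[($\dagger$)] no admissible tiling covers $z$ and all senior vertices outside $W$.
\end{itemize}
Put $\tau:=2k-s-f_i$. We say that we are in \emph{Case 1} if $\tau\ge i$, and in \emph{Case 2} if $\tau<i$.

We now define the uncovered sets which we will compare. Let $0\le j\le r-2$.
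\begin{itemize}
\item In Case 1, a \emph{kit of order $j$} is an independent set of $j$ low vertices, none of which is adjacent to $z$. The \emph{core} of the kit is the kit itself.
\item In Case 2, a \emph{kit of order $j$} is an independent set of $j+1$ low vertices. One of them, the \emph{seed}, has degree at most $\max\{\tau,0\}$. The other $j$ vertices form the \emph{core}, and none of these is adjacent to $z$.
\end{itemize}
A \emph{configuration} consists of a tiling $\cT$ and a list of pairwise disjoint kits such that
\begin{itemize}
\item $\cT$ is admissible and covers all senior vertices outside $W$;
\item every tile of $\cT$ contains a senior vertex;
\item the kits avoid $W\cup V(\cT)$, and the number $n_j$ of kits of order $j$ is at most $r+1$ for each $j$.
\end{itemize}
(In Case 1 a kit of order $0$ is empty, and it may be listed repeatedly.) Configurations exist, as we may discard any tile without a senior vertex. Choose one for which $(n_{r-2},\dots,n_0)$ is lexicographically maximal.

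Note that $|\cT|<i$, and that $z\notin V(\cT)$ by ($\dagger$). Let $U$ be the set of all vertices other than $z$ which do not lie in $W$, in a tile of $\cT$ or in a listed kit. The listed kits contain at most $(r+1)\binom r2<r^3$ vertices. So (\ref{Wsize}) gives
\begin{equation}\label{size}
r|\cT|+|U|>n-s.
\end{equation}

\begin{claim}\label{free}
If $z$ has no neighbour in $T\in\cT$, then $T$ contains two senior vertices.
\end{claim}

\begin{proof}
Suppose that $T$ contains only one. If $T$ has a second high vertex, replace this vertex by $z$. Otherwise replace a low vertex of $T$ by $z$. The resulting tiling contradicts ($\dagger$).
\end{proof}

The next claim is where we use the second alternative of (F1).

\begin{claim}\label{seeds}
We have $n_0=r+1$. Moreover, $\tau\ge1$.
\end{claim}

\begin{proof}
This is clear in Case 1, so assume that we are in Case 2. For every $t$ with $\max\{\tau,0\}<t\le i$ we have $f_t\ge f_i>2k-t-s$. So by (F1) at least $(r-1)t+s$ vertices have degree less than $t$. These vertices are low, since $t\le k-s$. Every tile of $\cT$ contains at most $r-1$ low vertices. So taking $t=i$ and using~(\ref{size}) and $|\cT|<i$, we see that $U$ contains a vertex of degree less than $i$.

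Suppose that $n_0\le r$. Keeping the kits fixed, choose $\cT$ so that the smallest degree $t$ of a vertex in $U$ is as small as possible, and let $v\in U$ have degree $t$. Then $t<i$. Also $t>\max\{\tau,0\}$, as otherwise we could add $\{v\}$ to the list as a kit of order $0$. No vertex of degree less than $t$ lies in $U$. So by~(\ref{size}) more than $(r-1)t$ of these vertices lie in $V(\cT)$, and thus they meet more than $t$ tiles. In one of these tiles $v$ has no neighbour. In this tile we may replace a vertex of degree less than $t$ by $v$. This contradicts the choice of $\cT$. Hence $n_0=r+1$.

If $\tau\le0$, then the kits of order $0$ are isolated vertices. Then $r-1$ of them form a tile together with $z$, contradicting ($\dagger$).
\end{proof}

Let $j$ be maximal with $n_j=r+1$. Let $Q_1,\dots,Q_{r+1}$ be the listed kits of order $j$, let $D_1,\dots,D_{r+1}$ be their cores, and let $p$ be the common size of the $Q_\ell$. So $p=j$ in Case 1 and $p=j+1$ in Case 2. For $Y\subseteq U\cup V(\cT)$ put
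$$e^*(Y):=\frac1{r+1}\sum_{\ell=1}^{r+1}e(Q_\ell+z,Y).$$
Every vertex of a core has degree at most $k$. In Case 1 we have $f_i\le2k-s-i$. In Case 2 the degrees of $z$ and of a seed add up to at most $f_i+\tau=2k-s$. Therefore
\begin{equation}\label{upper}
e^*(U\cup V(\cT))\le
\begin{cases}
(j+2)k-s-i&\text{in Case 1,}\\
(j+2)k-s&\text{in Case 2.}
\end{cases}
\end{equation}
We will contradict this by bounding $e^*(U)$ and each $e^*(T)$ from below.

If $j\le r-3$, we call a vertex \emph{eligible} if it is low, and we put $Q'_\ell:=Q_\ell$. If $j=r-2$, we call all vertices eligible, and we put $Q'_\ell:=D_\ell$. We say that $u\in U\cup V(\cT)$ \emph{fits} $Q_\ell$ if $u$ is eligible and has no neighbour in $Q'_\ell+z$.

\begin{claim}\label{fit}
No vertex of $U$ fits any $Q_\ell$. If a vertex $u$ of a tile $T\in\cT$ fits $Q_\ell$, then for all $m\ne\ell$ every vertex of $Q_m$ has a neighbour in $T-u$.
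\end{claim}

\begin{proof}
Suppose that $u\in U$ fits $Q_\ell$, or that $u\in T$ fits $Q_\ell$ and some $y\in Q_m$ with $m\ne\ell$ has no neighbour in $T-u$. In the latter situation we replace $T$ by the tile $T-u+y$ and delete $Q_m$ from the list. The tiling remains admissible, since $y$ is low. In both situations $u$ is now uncovered.

If $j\le r-3$, then $u$ is low and $Q_\ell+u$ is a kit of order $j+1$. Since $n_{j+1}\le r$, listing it instead of $Q_\ell$ gives a better configuration. If $j=r-2$, then $D_\ell\cup\{z,u\}$ is a tile with at most two high vertices. Adding it to the tiling contradicts ($\dagger$).
\end{proof}

By the first part of Claim~\ref{fit}, $e^*(U)$ is at least the number of eligible vertices in $U$. Given $T\in\cT$, we apply Lemma~\ref{switch}, taking $X$ to be the set of eligible vertices of $T$ which are not adjacent to $z$. By the second part of Claim~\ref{fit} there is no switch. So if $T$ has $a(T)$ eligible vertices, then
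\begin{equation}\label{lower}
e^*(T)\ge\min\{a(T),\,p+e(z,T)\}.
\end{equation}
Let $g(T)$ and $h(T)$ denote the numbers of senior and of high vertices in $T$. Then $1\le g(T)\le h(T)\le2$, and Claim~\ref{free} gives
\begin{equation}\label{ez}
e(z,T)\ge2-g(T)\ge2-h(T).
\end{equation}

\begin{claim}\label{top}
We have $j=r-2$.
\end{claim}

\begin{proof}
Suppose that $j+3\le r$. Then $a(T)=r-h(T)\ge j+3-h(T)$ for all $T\in\cT$. So (\ref{lower}) and (\ref{ez}) show that $e^*(T)\ge j+2-h(T)$ in Case 1 and that $e^*(T)\ge j+3-h(T)$ in Case 2. Moreover,
$$e^*(U)\ge|U|-|U\cap H|\ge\frac{j+3}{r}|U|-|U\cap H|.$$
Thus in Case 2 it follows from (\ref{size}) and (F2) that
$$e^*(U\cup V(\cT))\ge\frac{j+3}{r}\big(r|\cT|+|U|\big)-|H|>(j+3)k-s-k=(j+2)k-s.$$
In Case 1 the same calculation applies with an additional loss of $|\cT|<i$. In both cases this contradicts~(\ref{upper}).
\end{proof}

So all vertices are eligible, and $e^*(U)\ge|U|$. In Case 1 we have $p=r-2$, and (\ref{lower}) and (\ref{ez}) give $e^*(T)\ge r-g(T)$ for all $T\in\cT$. Since there are fewer than $i$ senior vertices, (\ref{size}) implies that $e^*(U\cup V(\cT))>rk-s-i$. This contradicts~(\ref{upper}). So we are in Case 2, and $p=r-1$.

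\begin{claim}\label{full}
Every $T\in\cT$ satisfies $e^*(T)\ge r$.
\end{claim}

\begin{proof}
By (\ref{lower}) we may assume that $z$ has no neighbour in $T$. So $T$ contains two high vertices by Claim~\ref{free}.

Call $Q_m$ \emph{loose} if one of its vertices has no neighbour in $T$. If $Q_m$ is loose and $\ell\ne m$, then by Claim~\ref{fit} no vertex of $T$ fits $Q_\ell$, and so $e(D_\ell,T)\ge r$. Thus we are done if two of the kits are loose. If exactly one is loose, then the seed of each of the other $r$ kits has a neighbour in $T$. Then $\sum_\ell e(Q_\ell,T)\ge r(r+1)$, and again we are done.

So suppose that no kit is loose but that $e^*(T)<r$. Then for one of the kits, say $Q$, each of its $r-1$ vertices has exactly one neighbour in $T$. One of the two high vertices in $T$, say $w$, is not adjacent to the seed of $Q$. Let $B$ be the set of neighbours of $w$ in $Q$. So $B$ lies in the core of $Q$. At most $r-1-|B|$ vertices of $T-w$ have a neighbour in $Q$. Hence there is a set $T_0\subseteq T-w$ of $|B|$ vertices which have no neighbour in $Q$. Now
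$$(T_0+w)\cup(Q\setminus B)\qquad\text{and}\qquad\big(T\setminus(T_0+w)\big)\cup(B+z)$$
are disjoint tiles, and each contains at most two high vertices. Replacing $T$ by these two tiles contradicts ($\dagger$).
\end{proof}

Claim~\ref{full} and (\ref{size}) give $e^*(U\cup V(\cT))\ge r|\cT|+|U|>rk-s$. This contradicts~(\ref{upper}) and completes the proof of Lemma~\ref{high}.

\subsection{Covering almost all low vertices}\label{sec:low}

We now use Lemma~\ref{switch} a second time, in order to enlarge the tiling just obtained.

\begin{lemma}\label{low}
Some admissible tiling covers $H\setminus W$ and all but at most $r^3$ of the low vertices outside $W$.
\end{lemma}

\begin{proof}
Consider an admissible tiling $\cT$ which covers $H\setminus W$, together with a family of disjoint independent sets which avoid $W\cup V(\cT)$ and have sizes between $1$ and $r-1$. Such a tiling exists by Lemma~\ref{high}, and all vertices of these sets are low. We require that for each $p$ the number $m_p$ of sets of size $p$ is at most $r+1$. Subject to this, let $(|\cT|,m_{r-1},\dots,m_1)$ be lexicographically maximal.

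Let $U$ be the set of vertices which do not lie in $W$, in $V(\cT)$ or in a set of the family. The family covers fewer than $r^3$ vertices, so we are done if $U=\emptyset$. Suppose that $U\ne\emptyset$. Then $m_1=r+1$ by maximality. Let $p$ be maximal with $m_p=r+1$, and let $Q_1,\dots,Q_{r+1}$ be the sets of size $p$. Every vertex of $U$ has a neighbour in each $Q_\ell$, as otherwise we could add it to $Q_\ell$ and increase $m_{p+1}$ or $|\cT|$.

Let $T\in\cT$. If $p\le r-2$, let $X$ be the set of low vertices in $T$. If $p=r-1$, let $X:=T$. Since $\cT$ is admissible, $|X|\ge p$ in both cases. We apply Lemma~\ref{switch} with $Q'_\ell:=Q_\ell$. Suppose that $u\in X$ and $y\in Q_m$ form a switch, where $u$ has no neighbour in $Q_\ell$ and $\ell\ne m$. Replace $T$ by $T-u+y$, discard $Q_m$ and add $u$ to $Q_\ell$. If $p\le r-2$, this increases $m_{p+1}$. If $p=r-1$, it creates an additional tile, which has at most one high vertex. In both cases the tiling is still admissible and still covers $H\setminus W$, which contradicts maximality. So there is no switch, and either outcome of Lemma~\ref{switch} gives $\sum_\ell e(Q_\ell,T)\ge(r+1)p$.

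Summing over all $T\in\cT$ and using~(\ref{Wsize}), we find that for some $\ell$ the degrees of the vertices in $Q_\ell$ add up to at least
$$p|\cT|+|U|\ge\frac pr\big(r|\cT|+|U|\big)>\frac pr(n-s)>p(k-s).$$
This is impossible, since $Q_\ell$ consists of $p$ low vertices.
\end{proof}

\subsection{Showing that $F$ has a perfect tiling}\label{sec:finish}

Let $\cT$ be as in Lemma~\ref{low}, and let $L:=V(F)\setminus(W\cup V(\cT))$. Then $L$ consists of at most $r^3$ low vertices, and $r$ divides $|L|$. Since $k>s$, we have
$$|\cT|\ge k-(s/5+r^3)/r\ge5k/6.$$
Let $R':=R_1\cup\dots\cup R_{|L|/r}$, and label the vertices of $L$ as $x_u$ with $u\in R'$.

We consider each $u\in R'$ in turn and apply property ($*$) of $A_u$ to $x_u$ and the current tiling. This gives a tile $T$ and a vertex $y_u\in T\cap P(A_u)$ such that $T-y_u+x_u$ is a tile, and we replace $T$ by it. The number of tiles does not change, and the tiling continues to avoid $W$. At the end, the vertices outside $W$ which it misses are precisely the $y_u$.

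The uncovered vertices are now partitioned by
\begin{itemize}
\item the sets $A_u+y_u$ with $u\in R'$;
\item the sets $A_u+u$ with $u\in R\setminus R'$;
\item the tiles $R_1,\dots,R_{|L|/r}$.
\end{itemize}
Each of these sets has a perfect tiling. So $V(F)$ has a perfect tiling, that is, $G$ has a perfect $K_r$-packing. This completes the proof of Theorem~\ref{mainthm}.

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $G$ be as in Question~\ref{question}, with $n=rk$ and complement $F$. So for each $i\le k$, either $f_i<2k-i$ or at least $(r-1)i$ vertices of $F$ have degree less than $i$. Add $rc$ isolated vertices to $F$, and let $G'$ be the complement of the resulting graph $F'$. The hypothesis of Theorem~\ref{mainthm} for $G'$ asks that for each $i\le k+c$, either the $i$th largest degree of $F'$ is less than $2k+c-i$, or at least $(r-1)i+c$ vertices of $F'$ have degree less than $i$. This is immediate for $i\le k$.

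For $k<i\le k+c$ we use the condition on $F$ at the index $k$. Either $f_k<k\le2k+c-i$, or at least $(r-1)k+rc\ge(r-1)i+c$ vertices of $F'$ have degree less than $k$. So $G'$ has a perfect $K_r$-packing. Deleting those cliques which contain a new vertex leaves at most $r(r-1)c$ vertices of $G$ uncovered.
\end{proof}

\noindent
{\bf Remark.} The proofs of Fact~\ref{basic} and Lemmas~\ref{high} and~\ref{low} work for any $s$ which satisfies~(\ref{Wsize}), with $c=rs$. So in the proof of Corollary~\ref{cor} we may use Lemma~\ref{low} with $W=\emptyset$ and $s=r^3+1$ in place of Theorem~\ref{mainthm}. This shows that one can take $C=O(r^6)$.

The constant in Theorem~\ref{mainthm} is what allows us to set aside a bounded number of vertices. A proof for $c=0$ would have to manage without this, and it would also have to deal with parity obstructions. For example, let $i<k$ be odd, and let $F$ be the disjoint union of $K_{i,2k-i}$ and $r-2$ copies of $K_k$. Then $F$ has no perfect tiling, although its complement violates the first inequality in Question~\ref{question} only at the index $i$, and only by one.

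\begin{thebibliography}{99}

\bibitem{abhp} P.~Allen, J.~B\"ottcher, J.~Hladk\'y and D.~Piguet, A density Corr\'adi--Hajnal theorem, \emph{Canad. J. Math.} {\bf 67} (2015), 721--758.

\bibitem{bkt} J.~Balogh, A.V.~Kostochka and A.~Treglown, On perfect packings in dense graphs, \emph{Electron. J. Combin.} {\bf 20} (2013), P57.

\bibitem{chv} V.~Chv\'atal, On Hamilton's ideals, \emph{J. Combin. Theory Ser. B} {\bf 12} (1972), 163--168.

\bibitem{ch} K.~Corr\'adi and A.~Hajnal, On the maximal number of independent circuits in a graph, \emph{Acta Math. Acad. Sci. Hungar.} {\bf 14} (1963), 423--439.

\bibitem{hs} A.~Hajnal and E.~Szemer\'edi, Proof of a conjecture of P.~Erd\H{o}s, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.

\bibitem{hps} H.~H\`an, Y.~Person and M.~Schacht, On perfect matchings in uniform hypergraphs with large minimum vertex degree, \emph{SIAM J. Discrete Math.} {\bf 23} (2009), 732--748.

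\bibitem{hlt} J.~Hyde, H.~Liu and A.~Treglown, A degree sequence Koml\'os theorem, \emph{SIAM J. Discrete Math.} {\bf 33} (2019), 2041--2061.

\bibitem{ht} J.~Hyde and A.~Treglown, A degree sequence version of the K\"uhn--Osthus tiling theorem, \emph{Electron. J. Combin.} {\bf 27} (2020), P3.48.

\bibitem{kkore} H.A.~Kierstead and A.V.~Kostochka, An Ore-type theorem on equitable coloring, \emph{J. Combin. Theory Ser. B} {\bf 98} (2008), 226--234.

\bibitem{kkshort} H.A.~Kierstead and A.V.~Kostochka, A short proof of the Hajnal--Szemer\'edi theorem on equitable colouring, \emph{Combin. Probab. Comput.} {\bf 17} (2008), 265--270.

\bibitem{kh} D.G.~Kirkpatrick and P.~Hell, On the complexity of general graph factor problems, \emph{SIAM J. Comput.} {\bf 12} (1983), 601--609.

\bibitem{ko} D.~K\"uhn and D.~Osthus, The minimum degree threshold for perfect graph packings, \emph{Combinatorica} {\bf 29} (2009), 65--107.

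\bibitem{kot} D.~K\"uhn, D.~Osthus and A.~Treglown, Matchings in $3$-uniform hypergraphs, \emph{J. Combin. Theory Ser. B} {\bf 103} (2013), 291--305.

\bibitem{lsm} R.~Lang and N.~Sanhueza-Matamala, On sufficient conditions for spanning structures in dense graphs, \emph{Proc. London Math. Soc.} {\bf 127} (2023), 709--791.

\bibitem{lm} A.~Lo and K.~Markstr\"om, $F$-factors in hypergraphs via absorption, \emph{Graphs Combin.} {\bf 31} (2015), 679--712.

\bibitem{rrs} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, \emph{J. Combin. Theory Ser. A} {\bf 116} (2009), 613--636.

\bibitem{st} K.~Staden and A.~Treglown, On degree sequences forcing the square of a Hamilton cycle, \emph{SIAM J. Discrete Math.} {\bf 31} (2017), 383--437.

\bibitem{treg} A.~Treglown, A degree sequence Hajnal--Szemer\'edi theorem, \emph{J. Combin. Theory Ser. B} {\bf 118} (2016), 13--43.

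\bibitem{zhang} L.-M.~Zhang, A Chv\'atal-type codegree condition for Hamiltonian cycles in $k$-uniform hypergraphs, arXiv:2609.08613.

\end{thebibliography}

\end{document}
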